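\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}

\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bOmega}{\mathbf{\Omega}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bE}{\mathbf{E}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}\newcommand{\bP}{\mathbf{P}}\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}\newcommand{\bU}{\mathbf{U}}\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\be}{\mathbf{e}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}\newcommand{\bw}{\mathbf{w}}
\newcommand{\SME}{\bS_{\mathrm{ME}}}\newcommand{\DME}{\bD_{\mathrm{ME}}}
\newcommand{\Sinit}{\bS_{\mathrm{init}}}\newcommand{\LME}{L_{\mathrm{ME}}}
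\newcommand{\cI}{\mathcal{I}}\newcommand{\cN}{\mathcal{N}}\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}\newcommand{\ind}{\perp\!\!\!\perp}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\KL}{KL}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}

\title{Maximum entropy group knockoffs\\ without conditional independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Group knockoffs select groups of correlated variables with false discovery rate control, and maximum entropy (ME) is among the most effective criteria for building them. \citet{chu} proved that the ME problem reduces to a small problem on a few key variables per group, provided that these keys carry all of the dependence between groups. A generic covariance matrix does not satisfy this hypothesis.

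We extend their theorem to every distribution, show that for Gaussian features their construction is valid only under their hypothesis, and then remove the hypothesis. For every positive definite covariance matrix and every choice of keys, one ME problem on the keys yields exactly valid Gaussian knockoffs. Their excess loss has an explicit bound, which vanishes under conditional independence and is quadratic in small violations. With $p$ variables and a fixed number of knockoff copies, rank-one updates reduce the excess loss to $\epsilon$ in $O(p^3\log(p/\epsilon))$ operations, whatever the group sizes and the condition number.

A recursive use of keys lowers this cost to that of one matrix multiplication, up to logarithmic factors. Conversely, solving the ME problem is as hard as multiplying two $0$--$1$ matrices.
\end{abstract}

\section{Introduction}

In genome-wide association studies and similar problems, one searches among many strongly correlated features for those that carry information on a response. The knockoff framework \citep{barber,candes} does this with false discovery rate (FDR) control, by comparing each feature with a synthetic negative control. When neighboring features cannot be told apart, the comparison is better made between groups of features \citep{dai,katsevich}.

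Power depends on how the controls are built. The maximum entropy (ME) criterion \citep{gimenez,spector} makes them as close to independent of the features as validity permits, and it generally performed best in the comparison of \citet{chu}. For groups of sizes $p_1,\dots,p_g$, with $p$ features in all, it leads to a convex program with on the order of $\sum_\gamma p_\gamma^2$ unknowns.

The main theorem of \citet[Theorem 2]{chu} gives a way around this large program. Suppose that each group contains key variables, given which the rest of the group is independent of all other groups. Then one can solve the ME problem for the keys alone and resample the other variables, and the result is optimal among second-order constructions. The authors point out that the hypothesis will not hold exactly in practice. They choose keys by a heuristic with no guarantee, and later work does the same \citep{chen}.

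Without the hypothesis, the available methods attack the full program. Coordinate descent costs $O(p^3)$ per sweep for single variables \citep{askari,spector} and $O(p^2\sum_\gamma p_\gamma^2)$ per full sweep for groups \citep{chu}. We know of no bound on the number of sweeps that is uniform over covariance matrices. Interior point methods for determinant maximization \citep{vandenberghe} have guarantees, but these call for on the order of $\sqrt p$ Newton steps. Like recent general semidefinite solvers \citep{song}, they work with a linear system in all of the unknowns.

In this paper, we show that the conclusion of \citet{chu}, namely valid and ME-optimal knockoffs at low cost, can be reached with no conditional independence at all. With $m$ knockoff copies, our results are the following.
\begin{enumerate}
\item Their theorem holds for every distribution, with optimality among all valid knockoffs (Theorem~\ref{thm:general}). For Gaussian features, their hypothesis is necessary even for the validity of their construction (Theorem~\ref{thm:converse}).
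\item A corrected construction, which still solves only one ME problem on the keys, is valid for every covariance matrix and all keys. Its excess loss is at most an explicit number $\Delta$ (Theorem~\ref{thm:keys}). The theorem of \citet{chu} is the case $\Delta=0$.
\item For every covariance matrix, the excess loss can be brought down to $\epsilon$ in $O(mp^3\log(mp/\epsilon))$ operations (Theorem~\ref{thm:rankone}). A randomized algorithm needs only $O(m^2p^\omega\log^7(mp/\epsilon))$, where $p^\omega$ is the cost of matrix multiplication (Theorem~\ref{thm:fast}). A smaller power of $p$ would give a faster way to multiply $0$--$1$ matrices (Theorem~\ref{thm:lower}).
\end{enumerate}

Section~\ref{sec:problem} sets up the problem. Section~\ref{sec:ci} determines the exact scope of the original construction, and Section~\ref{sec:keys} corrects it. Section~\ref{sec:algs} gives the algorithms that converge to the optimum, and Section~\ref{sec:sharp} examines the sharpness of the bounds. The theorems are proved in the supplement.

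\section{Problem statement}\label{sec:problem}

The features $X=(X_1,\dots,X_p)$ have a known distribution $P$ and are partitioned into groups $\cA_1,\dots,\cA_g$. We write $X_\gamma$ for the variables in group $\gamma$ and $X_{-\gamma}$ for the others. To test the hypotheses $X_\gamma\ind Y\mid X_{-\gamma}$, one draws $m\ge1$ copies $\tilde X^{(1)},\dots,\tilde X^{(m)}$ without looking at $Y$. They are {\bf valid group knockoffs} if the law $Q$ of $(X,\tilde X^{(1)},\dots,\tilde X^{(m)})$ is unchanged when the $m+1$ versions of any one group are permuted. {\bf ME knockoffs} minimize
\[
\cI(Q)=2\KL\big(Q\,\|\,P^{\otimes(m+1)}\big)
\]
over valid $Q$. For $m=1$, this is twice the mutual information between $X$ and $\tilde X$.

Except in Theorem~\ref{thm:general}, we take $X\sim\cN(0,\bSigma)$ with $\bSigma\succ0$ and put $\bOmega=\bSigma^{-1}$. For non-Gaussian features, the matrices we construct define second-order knockoffs. A Gaussian $Q$ is valid exactly when its covariance $\bG_\bS$ has diagonal blocks $\bSigma$ and off-diagonal blocks $\bSigma-\bS$, for a symmetric group-block-diagonal $\bS=\diag(\bS_1,\dots,\bS_g)$. We call such an $\bS$ \emph{feasible} if
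\[
\bS\succ0\qquad\text{and}\qquad\bD:=(m+1)\bSigma-m\bS\succ0,
\]
which is equivalent to $\bG_\bS\succ0$. Every feasible $\bS$ thus gives exactly valid Gaussian knockoffs. The ME loss is
\begin{equation}\label{ME}\tag{ME}
\LME(\bS)=\log\det(\bG_\bS^{-1})=-m\log\det\bS-\log\det\bD .
\end{equation}
It has a unique minimizer $\SME$, and we call $\Gamma(\bS)=\LME(\bS)-\LME(\SME)$ the \emph{excess loss} of $\bS$.

Let $\psi(x)=x-1-\log x$. For positive definite $\bA$ and $\bB$, let $d(\bA,\bB)$ be the sum of $\psi$ over the eigenvalues of $\bA\bB^{-1}$, which equals $2\KL(\cN(0,\bA)\,\|\,\cN(0,\bB))$. Since $m\bS+\bD=(m+1)\bSigma$, the value of $\cI$ at $\cN(0,\bG_\bS)$ is
\begin{equation}\label{eq:info}
\cI_\bSigma(\bS)=\LME(\bS)+(m+1)\log\det\bSigma=m\,d(\bS,\bSigma)+d(\bD,\bSigma).
\end{equation}
We write $K(\bSigma)=\cI_\bSigma(\SME)$ for its minimum.

An invertible linear change of variables within the groups replaces $(\bSigma,\bS)$ by $(\bT\bSigma\bT^t,\bT\bS\bT^t)$, with $\bT$ block-diagonal. This preserves feasibility, $\cI$ and $\Gamma$, and we make such changes freely. Finally, $\bd(\bA)$ is the group-block-diagonal part of $\bA$, and $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms. Costs count exact operations on real numbers (arithmetic, comparisons and square roots) and coin flips.

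\vspace*{.55cm}
\noindent{\huge\sc Methods}

\section{The scope of conditional independence}\label{sec:ci}

We begin with the structure introduced by \citet{chu}, allowing any statistic of a group to serve as its key.

\begin{definition}\label{def:ci}
Let $X^\star_\gamma$ be a measurable, vector-valued function of $X_\gamma$, and let $X^\star=(X_1^\star,\dots,X_g^\star)$. These keys satisfy group-key conditional independence if $X_\gamma\ind X_{-\gamma}\mid X^\star_\gamma$ for every $\gamma$.
\end{definition}

Algorithm~\ref{alg:twostage} is their construction, which is related to that of \citet{sesia} for hidden Markov models. We call the law of its output the \emph{lift} of $Q^\star$.

\begin{algorithm}[ht]
\caption{Two-stage group knockoffs \citep{chu}}\label{alg:twostage}
\begin{algorithmic}[1]
\STATE Using $X^\star$ only, draw $m$ valid group knockoffs of $X^\star$, with joint law $Q^\star$.
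\STATE Let $F_\gamma$ be the conditional law of $X_\gamma$ given $X^\star$.
\STATE Draw $\tilde X_\gamma^{(k)}\sim F_\gamma(\cdot\mid\tilde X^{\star(k)})$, independently over $\gamma\le g$ and $k\le m$.
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:general}
Let $P$ be any distribution, with keys that satisfy Definition~\ref{def:ci}. The lift $Q$ of any valid $Q^\star$ is valid, and $\cI(Q)=\cI(Q^\star)$. Conversely, any valid $Q$ with key marginal $Q^\star$ has $\cI(Q)\ge\cI(Q^\star)$, and finite equality holds only for the lift. Hence, when the optimal value is finite, the ME knockoffs of $X$ are exactly the lifts of the ME knockoffs of $X^\star$.
\end{thm}

The proof, in Section~\ref{pr:general}, is a sufficiency argument of the kind known for Wyner's common information \citep{tyagi,xu}.

From now on $X$ is Gaussian, and the keys are $r$ linearly independent linear statistics with covariance $\bSigma^\star$. After a change of variables, $X_\gamma=(X_\gamma^\star,X_\gamma^\dagger)$. Might Algorithm~\ref{alg:twostage} work under a weaker hypothesis? Theorem~\ref{thm:converse}, proved in Section~\ref{pr:converse}, shows that it does not.

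\begin{thm}\label{thm:converse}
We always have $K(\bSigma)\ge K(\bSigma^\star)$. For any $\bS^\star$ that is feasible for $\bSigma^\star$, the following are equivalent:
{\rm(i)} the keys satisfy Definition~\ref{def:ci};
{\rm(ii)} the lift of $\cN(0,\bG_{\bS^\star})$ is valid;
{\rm(iii)} $K(\bSigma)=K(\bSigma^\star)$.
\end{thm}

When these conditions hold, write $\E[X_\gamma\mid X_\gamma^\star]=\bB_\gamma X_\gamma^\star$. The lift is then given by
\begin{equation}\label{eq:lift}
\bS_\gamma=\bSigma_{\gamma\gamma}-\bB_\gamma(\bSigma^\star_{\gamma\gamma}-\bS^\star_\gamma)\bB_\gamma^t ,
\end{equation}
and by the two theorems $\bS$ has the same excess loss as $\bS^\star$.

The law of $X_{-\gamma}$ given $X_\gamma$ depends on $X_\gamma$ only through its mean $\bSigma_{-\gamma,\gamma}\bSigma_{\gamma\gamma}^{-1}X_\gamma$. A basis for the coordinates of this mean is therefore a smallest set of linear keys that satisfies Definition~\ref{def:ci} for group $\gamma$. We call these the \emph{canonical keys}. There are $\operatorname{rank}(\bSigma_{-\gamma,\gamma})$ of them, so for a generic $\bSigma$ they give no reduction unless one group holds more than half of the variables.

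\section{Key variables without conditional independence}\label{sec:keys}

Now let the keys be arbitrary, with at least one non-key variable. Let $\bN_\gamma$ be the block of $\bOmega$ indexed by $X_\gamma^\dagger$, and let $\bOmega_{\dagger\gamma,\gamma}$ be the block with rows $X^\dagger_\gamma$ and columns $X_\gamma$. Define the residuals
\[
R_\gamma=\bN_\gamma^{-1/2}\bOmega_{\dagger\gamma,\gamma}X_\gamma .
\]
The map $X_\gamma\mapsto(X^\star_\gamma,R_\gamma)$ is invertible. With $\bN=\diag(\bN_1,\dots,\bN_g)$, there is a matrix $\bM$ such that
\begin{equation}\label{eq:resid}
R\mid X^\star\sim\cN(\bM X^\star,\bA^{-1}),\qquad\bA=\bN^{-1/2}\bOmega_{\dagger\dagger}\bN^{-1/2},\qquad\bd(\bA)=\bI .
\end{equation}

Conditional independence can fail in two ways. The residuals of different groups may be dependent given the keys, which is measured by the eigenvalues $a_1\ge\dots\ge a_{p-r}$ of $\bA$. They may also depend on the keys, which is measured by the largest canonical correlation $\rho<1$ between $R$ and $X^\star$ (with $\rho=0$ if $r=0$). We combine the two in
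\begin{equation}\label{eq:Delta}
\Delta=\min_{0<s<\frac{m+1}{ma_1}}\Big\{\sum_{i=1}^{p-r}\phi(sa_i)+mr\log\kappa(s)\Big\},
\end{equation}
where
\[
\phi(x)=-m\log x-\log(m+1-mx),\qquad\kappa(s)=1+\frac{m+1}{m+1-msa_1}\cdot\frac{\rho^2}{1-\rho^2}.
\]
The function $\phi(x)=m\psi(x)+\psi(m+1-mx)$ is nonnegative and vanishes only at $1$. The objective in \eqref{eq:Delta} is convex and diverges at both ends of the interval, so the minimum is attained.

Algorithm~\ref{alg:corrected} accounts for the violation by modifying the covariance matrix of the keys. Its only optimization over matrices is an ME problem with the same dimensions as in \citet{chu}.

\begin{algorithm}[ht]
\caption{Group knockoffs from arbitrary keys}\label{alg:corrected}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $\bSigma$, groups, keys and $m$.
\STATE Compute $\bA$ and $\bM$ in \eqref{eq:resid}, and the minimizer $s$ in \eqref{eq:Delta}.
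\STATE Form $\bOmega_{\rm eff}=(\bSigma^\star)^{-1}+(m+1)\,\bM^t\bA\{(m+1)\bI-ms\bA\}^{-1}\bM$.
\STATE Let $\hat\bS^\star$ solve \eqref{ME} for the $r\times r$ covariance matrix $\bOmega_{\rm eff}^{-1}$.
\STATE \textbf{Output:} the matrix $\hat\bS$ that equals $\diag(\hat\bS^\star,s\bI)$ in the coordinates $(X^\star,R)$.
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:keys}
For every $\bSigma\succ0$, all groups, all keys and every $m\ge1$, the output $\hat\bS$ of Algorithm~\ref{alg:corrected} is feasible, and
\begin{equation}\label{eq:sandwich}
K(\bSigma^\star)\le K(\bSigma)\le\cI_\bSigma(\hat\bS)\le K(\bSigma^\star)+\Delta .
\end{equation}
In particular $\Gamma(\hat\bS)\le\Delta$. We have $\Delta=0$ if and only if the keys satisfy Definition~\ref{def:ci}, and then $\hat\bS$ is the lift of the ME solution for $\bSigma^\star$. If $\|\bA-\bI\|\le1/(2m)$ and $\rho\le1/2$, then
\begin{equation}\label{eq:quadratic}
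\Delta\le3m(m+1)\big(\|\bA-\bI\|_F^2+r\rho^2\big).
\end{equation}
\end{thm}

The proof is in Section~\ref{pr:keys}. A poor choice of keys can now cost entropy, but it cannot affect FDR control. The bound does not involve the condition number of $\bSigma^\star$.

\section{Algorithms for the optimum under any covariance}\label{sec:algs}

\subsection{Rank-one updates}

The loss left by Algorithm~\ref{alg:corrected} can be removed at a rate that does not depend on $\bSigma$. We use the exact line search along rank-one directions from the ``PCA updates'' of \citet{chu}. Their directions are fixed in advance. Algorithm~\ref{alg:rankone} reads each direction from the current violation of the optimality condition $\bd(\bD^{-1})=\bS^{-1}$. A starting point that needs no keys is
\[
\Sinit=\{g\bd(\bOmega)\}^{-1}.
\]

\begin{algorithm}[ht]
\caption{One adaptive rank-one update of a feasible $\bS$}\label{alg:rankone}
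\begin{algorithmic}[1]
\STATE With $\bS=\bC\bC^t$ and $\bC$ block-diagonal, let $\bY=\bd(\bC^t\bD^{-1}\bC)$ and $\bE=\bY-\bY^{-1}$.
\STATE Find the column $\bE\be_j$ of largest norm $\nu$. If $\nu=0$, stop: $\bS=\SME$.
\STATE Normalize the nonzero vectors among $\be_j\pm\bE\be_j/\nu$. Let $\bw$ be the one with the larger $|\bw^t\bE\bw|$.
\STATE Set $\bu=\bw$ if $\bw^t\bE\bw>0$, and $\bu=\bY^{-1}\bw/\|\bY^{-1}\bw\|$ otherwise.
\STATE With $z=\bu^t\bY\bu$ and $\bv=\bC\bu$, set $\bS\leftarrow\bS+\frac{1-z}{(m+1)z}\,\bv\bv^t$.
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:rankone}
For every $\bSigma\succ0$, all groups and every $m\ge1$, the matrix $\bS^{(t)}$ obtained after $t$ updates is feasible, and
\[
\Gamma(\bS^{(t)})\le
\begin{cases}
mpg\;e^{-t/(6mp)}&\text{if }\bS^{(0)}=\Sinit,\\
\Delta\;e^{-t/(6mp)}&\text{if }\bS^{(0)}=\hat\bS\text{ and }\Delta\le mp.
\end{cases}
\]
After a setup of cost $O(p^3)$, each update costs $O(p^2)$. An excess loss of $\epsilon\le1/2$ is therefore reached in $O(mp^3\log(mp/\epsilon))$ operations.
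\end{thm}

The proof, in Section~\ref{pr:rankone}, also gives the computable certificate $\Gamma(\bS)\le m\|\bE\|_F^2/4$.

\subsection{A recursive use of keys}

Let $\omega\in(2,3]$ be such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations. To approach this cost, we optimize many groups at a time. For a set $J$ of groups, optimizing the blocks $\bS_J$ with the others held fixed is again a problem of the form \eqref{ME}, with covariance
\begin{equation}\label{eq:sub}
\bSigma^J=\tfrac1{m+1}\big[\{(\bD^{-1})_{JJ}\}^{-1}+m\bS_J\big].
\end{equation}
Let $n_J$ be the number of variables in $J$ outside its largest group. Replacing that group by its canonical keys reduces the problem, with no loss, to at most $2n_J$ variables. This is how large groups are handled.

We will show that a random $J$ recovers its proportional share of the excess loss, up to a factor of $m$ and logarithms. This requires that no single group be too close to the boundary $\det\bD=0$. We enforce it by applying
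\begin{equation}\label{eq:shrink}
\bS_\gamma\leftarrow\bS_\gamma-\frac1{2m}\,w\big(\bS_\gamma(\bD^{-1})_{\gamma\gamma}\big)\,\bS_\gamma,\qquad w(z)=\frac{z^\ell}{4^\ell+z^\ell},
\end{equation}
to the groups in turn, updating $\bD$ after each. The idea of such a corrective pass comes from the rounding step that \citet{fazel} use for Lewis weights.

Given $0<\epsilon\le1/2$, define the parameters
\begin{equation}\label{eq:params}
\mu=\frac1{256m\ell^2},\qquad\alpha=\frac{\mu}{32\ell},\qquad k=\frac{2\ell}{\alpha\mu}=2^{22}m^2\ell^6,
\end{equation}
where $\ell\ge3$ is the smallest integer with $(m+2)2^{-\ell}\le\alpha\mu\epsilon/(8p^2)$. Thus $\ell=O(\log(mp/\epsilon))$ and $2^\ell\ge2p$. All recursive calls use these same values.

\begin{algorithm}[ht]
\caption{Recursive solution of \eqref{ME} for a problem with $n$ variables}\label{alg:fast}
\begin{algorithmic}[1]
\STATE If there is at most one group, return $\bS=\bSigma$. Otherwise set $\bS=\Sinit$.
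\FOR{$k$ rounds}
\STATE Set $\bS\leftarrow(1-2^{-\ell})\bS+2^{-\ell}\Sinit$, then apply \eqref{eq:shrink} to each group in turn.
\STATE Put each group in $J$ independently with probability $\alpha$.
\IF{$J\neq\emptyset$ and $n_J\le n/4$}
\STATE Form $\bSigma^J$ and replace its largest group by its canonical keys.
\STATE Solve the reduced problem recursively, lift the result by \eqref{eq:lift}, and store it in $\bS_J$.
\ENDIF
\ENDFOR
\STATE \textbf{Output:} $\bS$.
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:fast}
For every $\bSigma\succ0$, all groups and every $m\ge1$, the output of Algorithm~\ref{alg:fast} is always feasible and satisfies $\E\,\Gamma(\bS)\le\epsilon$. The expected number of operations is $O(m^2p^\omega\log^7(mp/\epsilon))$.
\end{thm}

The proof is in Section~\ref{pr:fast}. For fixed $m$, optimal group knockoffs thus cost only logarithmic factors more than the inversion of $\bSigma$, which the standard Gaussian knockoff sampler performs anyway.

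\vspace*{.75cm}
\noindent{\huge\sc Results}

\section{Sharpness under special covariances}\label{sec:sharp}

\subsection{Entropy bounds}

We consider three families for which $\SME$ can be identified.

\begin{description}
\item[Equicorrelated.] Let $\bSigma$ be equicorrelated, with groups of size one and no keys, so that $K(\bSigma^\star)=0$. By uniqueness and permutation invariance, $\SME$ is a multiple of $\bI$. Hence $K(\bSigma)=\min_s\sum_i\phi(sa_i)=\Delta$. The upper bound on $K(\bSigma)$ in \eqref{eq:sandwich} is attained, at every level of correlation.

\item[Two groups.] Let $\bSigma=\left(\begin{smallmatrix}\bI&\bB\\\bB^t&\bI\end{smallmatrix}\right)$, with $\bB$ square and $\|\bB\|<1$. The singular value decomposition of $\bB$ splits the problem into independent pairs. For a pair with correlation $b$, let $x\in[0,1)$ solve $x+mx^2=(m+1)b^2$, and take $\bS=(1-x)\bI$. Then
\[
1/(\bD^{-1})_{jj}=1+mx-\frac{(m+1)^2b^2}{1+mx}=1-x>0,
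\]
so $\bS$ is feasible and satisfies the optimality condition. Therefore $\SME\preceq\bI$, and
\begin{equation}\label{eq:two}
\bT+m\bT^2=(m+1)\bB\bB^t\qquad\text{for }\bT=\bI-(\SME)_1 .
\end{equation}

\item[A misaligned key.] Take groups $\{1,2\}$ and $\{3\}$, and keys $X_1$ and $X_3$. Let $\bOmega$ have unit diagonal, with $\Omega_{12}=0$, $\Omega_{13}=\frac12\cos\vartheta$ and $\Omega_{23}=\frac12\sin\vartheta$. Here $R=X_2$, $\bA=1$ and $\rho^2/(1-\rho^2)=\frac13\sin^2\vartheta$. Rotating the first group by $\vartheta$ gives an independent standard normal and a pair with variances $4/3$ and correlation $-1/2$. In the rotated coordinates $\SME=\diag(s_0,1,s_0)$, where $s_0=\frac43(1-x)$ and $x+mx^2=(m+1)/4$. Since $x=1/4$ is not a solution, $s_0\ne1$. In the original coordinates, $(\SME)_{12}=(s_0-1)\sin\vartheta\cos\vartheta$, whereas $\hat\bS$ is diagonal. Lemma~\ref{lem:basic}(b) gives $\Gamma(\hat\bS)\ge c_m\rho^2$ for small $\vartheta$, with $c_m>0$. So the order $\rho^2$ in \eqref{eq:quadratic} is the true order of the excess loss of Algorithm~\ref{alg:corrected}.
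\end{description}

\subsection{Computational cost}

Equation \eqref{eq:two} shows that the ME solution encodes a matrix product. This leads to a converse of Theorem~\ref{thm:fast}, proved in Section~\ref{pr:lower}.

\begin{thm}\label{thm:lower}
Given $\bB_1,\bB_2\in\{0,1\}^{n\times n}$, one can form in $O(n^2)$ operations a correlation matrix with $p=4n$ variables in two groups, with the following property. From any feasible $\bS$ with $\Gamma(\bS)\le1/(16m^4p^8)$, the integer matrix $\bB_1\bB_2$ is obtained by rescaling $n^2$ entries of $\bS$ and rounding them.
\end{thm}

\section{Discussion}

Group-key conditional independence is exactly the condition under which Gaussian two-stage knockoffs are valid. It is not needed in order to compute valid and ME-optimal group knockoffs cheaply. Arbitrary keys give a valid construction with a certified loss, and for fixed $m$ the optimum has essentially the complexity of matrix multiplication, for every covariance matrix and every partition.

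Some limitations should be noted. Apart from Theorem~\ref{thm:general}, our results give exact knockoffs for Gaussian features and second-order knockoffs otherwise. They concern the ME criterion, which is a proxy for power, and do not cover the SDP and minimum variance-based reconstructability criteria. The operation counts assume exact arithmetic, and we report no numerical experiments. Algorithms~\ref{alg:corrected} and~\ref{alg:rankone} have small constants, while those of Algorithm~\ref{alg:fast} are too large for practical use. We do not claim that its logarithmic factors or its dependence on $m$ are optimal.

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\noindent{\Huge\sc Supplementary information}

\section{Properties of the ME objective}

We use the elementary inequalities
\begin{equation}\label{eq:scalar}
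\psi(x)\ge\tfrac14\min\{|x-1|,1\}^2\quad(x>0),\qquad\log(1+y)\ge y-y^2\quad(y\ge-\tfrac12).
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] The minimizer $\SME$ exists, and it is the only feasible matrix with $\bd(\bD^{-1})=\bS^{-1}$.
\item[(b)] Every feasible $\bS$ satisfies $m\,d(\bS,\SME)\le\Gamma(\bS)\le m\,d(\bd(\bD^{-1}),\bS^{-1})$. If $\Gamma(\bS)<1/4$, then $\|\bS-\SME\|\le2\sqrt{\Gamma(\bS)}\,\|\SME\|$.
\item[(c)] $\Sinit$ is feasible, $\SME\preceq g\Sinit$, and $\Gamma(\Sinit)\le mp(1+\log g)\le mp^2$.
\item[(d)] Fix the blocks of a feasible $\bS$ outside $J$. As a function of $\bS_J$, the loss equals the loss for $\bSigma^J$ plus a constant, with the same feasible set. The analogue of $\bD^{-1}$ in that problem is $(\bD^{-1})_{JJ}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The feasible set is nonempty, bounded, convex, and open among symmetric block-diagonal matrices. The loss is strictly convex and diverges at the boundary. Its gradient is $m\{\bd(\bD^{-1})-\bS^{-1}\}$.

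(b) By (a), $m\tr\{\SME^{-1}(\bS-\SME)\}+\tr\{\DME^{-1}(\bD-\DME)\}=0$. Hence $\Gamma(\bS)=m\,d(\bS,\SME)+d(\bD,\DME)$. This gives the lower bound, and the last claim follows from \eqref{eq:scalar}.

For the upper bound we linearize the coupled term and optimize the separable one, as \citet{fazel} do for their objective. Change variables so that $\bS=\bI$, and let $\bY=\bd(\bD^{-1})$. Concavity gives $\log\det\DME-\log\det\bD\le m\tr\{\bY(\bI-\SME)\}$. Therefore
\[
\Gamma(\bS)\le m\{\log\det\SME-\tr(\bY\SME)+\tr\bY\}\le m\{-\log\det\bY-p+\tr\bY\}=m\,d(\bY,\bI).
\]

(c) By Cauchy--Schwarz, $\bOmega\preceq g\bd(\bOmega)$. So $\Sinit\preceq\bSigma$, and the corresponding $\bD$ satisfies $\bD\succeq\bSigma$. Operator convexity of the inverse gives $(m+1)\bOmega\preceq m\SME^{-1}+\DME^{-1}$. Taking block-diagonal parts and using (a), we get $\bd(\bOmega)\preceq\SME^{-1}$, that is, $\SME\preceq g\Sinit$. As $\DME\preceq(m+1)\bSigma$, it follows that $\Gamma(\Sinit)\le mp\log g+p\log(m+1)$.

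(d) The matrix $\{(\bD^{-1})_{JJ}\}^{-1}$ is the Schur complement of the fixed positive definite block $\bD_{-J,-J}$ in $\bD$. It equals $(m+1)\bSigma^J-m\bS_J$, where $\bSigma^J$ does not depend on $\bS_J$. The claims follow from the Schur complement formulas.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{pr:general}

Let $h,f_1,\dots,f_g$ be bounded and measurable. Conditioning on $(X^\star_\gamma,X_{-\gamma})$ for $\gamma=1,\dots,g$ in turn, and using Definition~\ref{def:ci}, we get
\[
\E\Big[h(X^\star)\prod_\gamma f_\gamma(X_\gamma)\Big]=\E\Big[h(X^\star)\prod_\gamma\E\{f_\gamma(X_\gamma)\mid X_\gamma^\star\}\Big].
\]
So $F_\gamma$ depends only on $x^\star_\gamma$, and the law of $X$ given $X^\star$ is $F=\bigotimes_\gamma F_\gamma$.

In Algorithm~\ref{alg:twostage}, the key knockoffs depend on $X$ only through $X^\star$. Given all $m+1$ key vectors, the conditional law of $X$ and its knockoffs is therefore $F^{\otimes(m+1)}$. This kernel commutes with permuting the versions of any group. Since $Q^\star$ is invariant under these permutations, so is its lift.

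Now let $Q$ be any valid law. Its key marginal $Q^\star$ is valid, because each key is a function of its own group. Under $P^{\otimes(m+1)}$, the conditional law given the keys is also $F^{\otimes(m+1)}$. The chain rule for relative entropy gives
\begin{equation}\label{eq:chain}
\cI(Q)=\cI(Q^\star)+2\,\E_{Q^\star}\KL\big(Q(\cdot\mid\text{keys})\,\big\|\,F^{\otimes(m+1)}(\cdot\mid\text{keys})\big).
\end{equation}
The last term is nonnegative, and it vanishes exactly when $Q$ is the lift of $Q^\star$. \qed

\section{Proof of Theorem \ref{thm:converse}}\label{pr:converse}

Let $\bS$ be feasible for $\bSigma$. Its principal submatrix $\bS_{\star\star}$ on the keys is feasible for $\bSigma^\star$. Applying the chain rule to each of the two terms in \eqref{eq:info} gives
\begin{equation}\label{eq:marg}
\cI_\bSigma(\bS)\ge\cI_{\bSigma^\star}(\bS_{\star\star}),
\end{equation}
so $K(\bSigma)\ge K(\bSigma^\star)$. If equality holds in \eqref{eq:marg}, then $\cN(0,\bS)$ and $\cN(0,\bSigma)$ have the same conditional law of $X^\dagger$ given $X^\star$. Under $\cN(0,\bS)$ the groups are independent, so this law is a product whose $\gamma$th factor depends only on $X^\star_\gamma$. Thus equality in \eqref{eq:marg} implies (i).

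Taking $\bS=\SME$ shows that (iii) implies (i). By Theorem~\ref{thm:general}, (i) implies (ii). It also implies (iii), because the lift of the ME solution for $\bSigma^\star$ is Gaussian and valid, with $\cI=K(\bSigma^\star)$.

Finally, assume (ii). Then $\tilde X^{(1)}$ has the law of $X$, so $F=\bigotimes_\gamma F_\gamma$ is the conditional law of $X$ given $X^\star$. Hence \eqref{eq:chain} applies, and the lift has $\cI=\cI_{\bSigma^\star}(\bS^\star)<\infty$. Being Gaussian and valid, the lift is $\cN(0,\bG_\bS)$ for a feasible $\bS$ with $\bS_{\star\star}=\bS^\star$. Equality then holds in \eqref{eq:marg}, which gives (i). \qed

\section{Proof of Theorem \ref{thm:keys}}\label{pr:keys}

\subsection{Feasibility and the main inequality}

For a block-diagonal $\bP=\bS^{-1}\succ0$, feasibility means $(m+1)\bP\succ m\bOmega$. Since $\bD=\bSigma\{(m+1)\bP-m\bOmega\}\bS$,
\begin{equation}\label{eq:prec}
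\cI_\bSigma(\bS)=(m+1)\log\det\bP-m\log\det\bOmega-\log\det\{(m+1)\bP-m\bOmega\}.
\end{equation}
Work in the coordinates $(X^\star,R)$ and put $\bOmega^\star=(\bSigma^\star)^{-1}$. By \eqref{eq:resid},
\[
\bOmega=\begin{pmatrix}\bOmega^\star+\bM^t\bA\bM&-\bM^t\bA\\-\bA\bM&\bA\end{pmatrix},\qquad\det\bOmega=\det\bOmega^\star\det\bA .
\]
Take $\bP=\diag(\bP^\star,s^{-1}\bI)$. The lower right block of $(m+1)\bP-m\bOmega$ is $s^{-1}\{(m+1)\bI-ms\bA\}\succ0$. Its Schur complement is
\[
(m+1)\bP^\star-m\bOmega^\star-m\bM^t\bA\big[\bI+ms\bA\{(m+1)\bI-ms\bA\}^{-1}\big]\bM=(m+1)\bP^\star-m\bOmega_{\rm eff}.
\]
So $\bP^{-1}$ is feasible for $\bSigma$ exactly when $(\bP^\star)^{-1}$ is feasible for $\bOmega_{\rm eff}^{-1}$. In particular $\hat\bS$ is feasible. Moreover, \eqref{eq:prec} becomes $\cI_\bSigma(\bP^{-1})=\sum_i\phi(sa_i)+q(\bP^\star)$, where
\[
q(\bP^\star)=(m+1)\log\det\bP^\star-m\log\det\bOmega^\star-\log\det\{(m+1)\bP^\star-m\bOmega_{\rm eff}\}.
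\]
Up to a constant, $q$ is the ME loss for $\bOmega_{\rm eff}^{-1}$. It is therefore minimized at $(\hat\bS^\star)^{-1}$.

By the definition of $\rho$, we have $(\bOmega^\star+\bM^t\bA\bM)^{-1}=\operatorname{Cov}(X^\star\mid R)\succeq(1-\rho^2)\bSigma^\star$. Hence $\bM^t\bA\bM\preceq\frac{\rho^2}{1-\rho^2}\bOmega^\star$, and $\bOmega_{\rm eff}\preceq\kappa\bOmega^\star$ with $\kappa=\kappa(s)$. Let $\bP_0^{-1}$ be the ME solution for $\bSigma^\star$. Then
\[
(m+1)\kappa\bP_0-m\bOmega_{\rm eff}\succeq\kappa\{(m+1)\bP_0-m\bOmega^\star\}\succ0 .
\]
Therefore $\min q\le q(\kappa\bP_0)\le K(\bSigma^\star)+(m+1)r\log\kappa-r\log\kappa$. This proves the last inequality in \eqref{eq:sandwich}. The first is part of Theorem~\ref{thm:converse}, and the second holds because $\hat\bS$ is feasible.

\subsection{The size of $\Delta$}

Since $\bA$ has unit diagonal, $\Delta=0$ if and only if $\bA=\bI$ and $\rho=0$. In that case $X^\star,R_1,\dots,R_g$ are independent, which implies Definition~\ref{def:ci}. Also $s=1$ and $\bOmega_{\rm eff}=\bOmega^\star$, so $\hat\bS$ is the lift \eqref{eq:lift} of the ME solution for $\bSigma^\star$.

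Conversely, Definition~\ref{def:ci} says that, in the coordinates $(X^\star,X^\dagger)$, the rows of $\bOmega$ indexed by $X^\dagger_\gamma$ vanish outside group $\gamma$. Then $\bA=\bI$ and $R=\bN^{-1/2}(\bOmega X)_\dagger$. Since $\operatorname{Cov}(\bOmega X,X)=\bI$, this vector is uncorrelated with $X^\star$, so $\rho=0$.

For \eqref{eq:quadratic}, evaluate the objective in \eqref{eq:Delta} at $s=1$. We have $\phi(1)=\phi'(1)=0$, and for $|x-1|\le1/(2m)$,
\[
\phi''(x)=\frac m{x^2}+\frac{m^2}{(m+1-mx)^2}\le4m(m+1).
\]
So $\sum_i\phi(a_i)\le2m(m+1)\|\bA-\bI\|_F^2$. Also $\log\kappa(1)\le\kappa(1)-1\le\frac83(m+1)\rho^2$. \qed

\section{Proof of Theorem \ref{thm:rankone}}\label{pr:rankone}

\emph{The certificate.} Since $\log x\ge1-1/x$, we have $\psi(x)\le(x-1)^2/x\le(x-1/x)^2/4$. Lemma~\ref{lem:basic}(b) then gives
\begin{equation}\label{eq:cert}
\Gamma(\bS)\le m\|\bE\|_F^2/4\le mp\,\nu^2/4 .
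\end{equation}

\emph{The direction.} Let $\bw_\pm=\be_j\pm\bE\be_j/\nu$. Then $\bw_+^t\bE\bw_+-\bw_-^t\bE\bw_-=4\nu$ and $\|\bw_+\|^2+\|\bw_-\|^2=4$, so $|\bw^t\bE\bw|\ge\nu$. We claim that $|z-1/z|\ge\nu$. Put $y=\bw^t\bY^{-1}\bw$, and note that $\bw^t\bY\bw\ge1/y$ by Cauchy--Schwarz.
\begin{itemize}
\item If $\bw^t\bE\bw\ge\nu$, then $z=\bw^t\bY\bw$ and $z-1/z\ge z-y\ge\nu$.
\item If $\bw^t\bE\bw\le-\nu$, then $y-1/y\ge\nu$. Here $z=y/(\bw^t\bY^{-2}\bw)\le1/y$, so $1/z-z\ge\nu$.
\end{itemize}

\emph{The gain.} The vectors $\bw,\bu,\bv$ are supported on the group of $j$. Hence $\bv\bv^t$ is block-diagonal, $\bv^t\bS^{-1}\bv=1$ and $\bv^t\bD^{-1}\bv=z$. With $\delta=(1-z)/\{(m+1)z\}$, the determinants of $\bS$ and $\bD$ are multiplied by
\[
1+\delta=\frac{1+mz}{(m+1)z}>0\qquad\text{and}\qquad1-m\delta z=\frac{1+mz}{m+1}>0 .
\]
As the update has rank one, both matrices remain positive definite. The loss falls by
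\[
G_m(z)=(m+1)\log\frac{1+mz}{m+1}-m\log z .
\]
We have $G_m(1)=0$ and $G_m'(z)=\frac{z-1}z\cdot\frac m{1+mz}$, so $G_m\ge G_1$. With $c=(z+1/z)/2$,
\[
G_1(z)=\log\frac{1+c}2\ge\frac12\log c=\frac14\log\Big\{1+\frac{(z-1/z)^2}4\Big\}.
\]
Let $x=\Gamma(\bS)/(mp)$. By \eqref{eq:cert}, the loss falls by at least $\frac14\log(1+x)\ge\frac16\min\{x,1\}$.

\emph{The rate.} Let $\Psi(x)=\log x$ for $x\le1$ and $\Psi(x)=x-1$ for $x\ge1$. This function is concave with $\Psi'(x)=1/\min\{x,1\}$, so each update lowers $\Psi(x)$ by at least $1/(6mp)$. Therefore
\[
\log x_t\le\Psi(x_t)\le\Psi(x_0)-t/(6mp).
\]
From $\Sinit$, Lemma~\ref{lem:basic}(c) gives $\Psi(x_0)\le\log g$. From $\hat\bS$ with $\Delta\le mp$, Theorem~\ref{thm:keys} gives $\Psi(x_0)\le\log\{\Delta/(mp)\}$.

\emph{The cost.} Store $\bC$, $\bC^t\bD^{-1}\bC$ and $\bY^{-1}$. With $\bC$ held fixed, the update changes $\bC^t\bD^{-1}\bC$ by a rank-one matrix. It thus changes each block of $\bY$ by rank at most one, and the Sherman--Morrison formula updates all stored matrices in $O(p^2)$ operations. Next, $\bC$ is multiplied on the right by $\bT=\bI+(\sqrt{1+\delta}-1)\bu\bu^t$. The other two matrices are multiplied on both sides by $\bT$ and $\bT^{-1}$ respectively, which again takes $O(p^2)$ operations. So does the choice of $\bu$. \qed

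\section{Proof of Theorem \ref{thm:fast}}\label{pr:fast}

We analyze the pass \eqref{eq:shrink}, then the gain from a random set of groups, and then the recursion. Throughout, $n\le p$ is the number of variables in the current problem. Inverses and bases of row spaces of $n\times n$ matrices cost $O(n^\omega)$ operations \citep{bunch,ibarra}.

\subsection{Moving away from the boundary}

\begin{lemma}\label{lem:shrink}
One pass of \eqref{eq:shrink} takes a feasible $\bS$ to a feasible $\bS'$ with
\[
\bS'\succeq\bS/2,\qquad\bd\{(\bD')^{-1}\}\preceq4(\bS')^{-1},\qquad\Gamma(\bS')\le\Gamma(\bS)+2^{-\ell}n .
\]
It can be carried out in $O(\ell n^\omega)$ operations.
\end{lemma}

\begin{proof}
When group $\gamma$ is updated, choose coordinates in which $\bS_\gamma=\bI$ and $(\bD^{-1})_{\gamma\gamma}$ is diagonal. Consider a diagonal entry $z$ of the latter, and put $w=w(z)\in(0,1)$. The entry of $\bS_\gamma$ becomes $1-w/(2m)\ge1/2$. The entry $1/z$ of the Schur complement $\{(\bD^{-1})_{\gamma\gamma}\}^{-1}$ becomes $1/z+w/2$. The new eigenvalue of $\bS_\gamma(\bD^{-1})_{\gamma\gamma}$ is thus at most $\min\{z,2/w\}$. This is at most $4$, because $w\ge1/2$ when $z\ge4$. Later updates only increase $\bD$, so they preserve this bound.

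The contribution of this entry to the decrease of the loss is
\[
m\log\Big(1-\frac w{2m}\Big)+\log\Big(1+\frac{zw}2\Big)\ge\log\Big\{\Big(1-\frac w2\Big)\Big(1+\frac{zw}2\Big)\Big\},
\]
by Bernoulli's inequality. The right side is nonnegative for $z\ge2$. For $z<2$ it is at least $-w\ge-2^{-\ell}$.

To carry out the pass, split the list of groups into three parts: the group containing the middle variable, the groups before it, and the groups after it. Treat the parts in their original order. For each part $J$, form $\bSigma^J$ and perform the pass within that problem, which gives the same result by Lemma~\ref{lem:basic}(d). The middle group takes $O(\ell)$ matrix products and inversions. The other two parts have at most $n/2$ variables each and are treated recursively. The cost satisfies $c(n)\le2c(n/2)+O(\ell n^\omega)$, so it is $O(\ell n^\omega)$.
\end{proof}

\subsection{The gain from a random set of groups}

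We use the following consequence of Lieb's concavity theorem \citep[Lemma 3.4]{tropp}. For independent bounded random symmetric matrices $\bY_\gamma$,
\begin{equation}\label{eq:tropp}
\E\tr\exp\Big(\sum_\gamma\bY_\gamma\Big)\le\tr\exp\Big(\sum_\gamma\log\E\,e^{\bY_\gamma}\Big).
\end{equation}

\begin{lemma}\label{lem:sample}
Let $\bS$ be feasible, with $\bd(\bD^{-1})\preceq4\bS^{-1}$ and $\SME\preceq4^\ell\bS$. Let $J$ contain each group independently with probability $\alpha$. Let $\Gamma_J$ be the decrease of the loss when the blocks in $J$ are optimized exactly. Then
\[
\E\,\Gamma_J\ge\alpha\mu\,\Gamma(\bS)-2^{-\ell}n^2 .
\]
\end{lemma}

\begin{proof}
It suffices to exhibit a good change of $\bS$ supported on $J$. The change may depend on $\SME$, since it is used only in the analysis. Take coordinates in which $\bS=\bI$. Let $\bU=\bD^{-1/2}$, and let $\bU_\gamma$ consist of its columns in group $\gamma$, so that $\bU_\gamma^t\bU_\gamma\preceq4\bI$. Moving to a feasible $\bI+\bH$ decreases the loss by
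\[
f(\bH)=m\log\det(\bI+\bH)+\log\det(\bI-m\bU\bH\bU).
\]

\emph{Step 1: a bounded direction.} Let $\tau=1/(2\ell)$ and $\bH=(\SME)^\tau-\bI$. This matrix is block-diagonal, and $-\bI\prec\bH\preceq\bI$. Since $\bH\preceq\tau(\SME-\bI)$, the matrix $\bI+\bH$ is feasible. The first term of $f(\bH)$ is $\tau m\log\det\SME$. By monotonicity and concavity, the second is at least $\tau\log\det\{\bI-m\bU(\SME-\bI)\bU\}$. So $f(\bH)\ge\tau\Gamma(\bS)$, and \eqref{eq:scalar} gives
\begin{equation}\label{eq:dir}
m\tr\bH+\log\det(\bI-m\bU\bH\bU)\ge\tau\,\Gamma(\bS)+\frac m4\|\bH\|_F^2 .
\end{equation}

\emph{Step 2: a change on $J$ that is likely to be feasible.} Put $\theta=4\ell$ and $\beta=1/(32m\theta)$, so that $\beta\tau=\mu$. Let $\xi_\gamma$ be the indicator of $\gamma\in J$, and define
\[
\bH'_\gamma=\xi_\gamma\beta\Big(\bH_\gamma-\frac18\bH_\gamma^2\Big),\qquad
\bV_\gamma=m\beta\,\bU_\gamma\bH_\gamma\bU_\gamma^t,\qquad
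\bar\bV=\alpha\sum_\gamma\bV_\gamma=\alpha\beta\,m\bU\bH\bU .
\]
Feasibility of $\bI+\bH$ gives $\bar\bV\preceq\alpha\beta\bI\preceq\bI/4$. From $\bU_\gamma^t\bU_\gamma\preceq4\bI$ we obtain
\[
\theta\|\bV_\gamma\|\le\frac18,\qquad\|\bV_\gamma\|_F\le4m\beta\|\bH_\gamma\|_F,\qquad\theta\bV_\gamma^2\preceq\frac{m\beta}8\,\bU_\gamma\bH_\gamma^2\bU_\gamma^t .
\]
The last inequality implies
\begin{equation}\label{eq:dom}
m\bU\bH'\bU\preceq\sum_\gamma\xi_\gamma(\bV_\gamma-\theta\bV_\gamma^2)\preceq\sum_\gamma\xi_\gamma\bV_\gamma .
\end{equation}

For a scalar $|x|\le1/2$, \eqref{eq:scalar} gives $\E\,e^{\xi_\gamma(x-x^2)-\alpha x}\le(1+\alpha x)e^{-\alpha x}\le1$. Apply this to the eigenvalues of $\theta\bV_\gamma$. The matrices
\[
\bY_\gamma=\xi_\gamma(\theta\bV_\gamma-\theta^2\bV_\gamma^2)-\alpha\theta\bV_\gamma
\]
then satisfy $\E\,e^{\bY_\gamma}\preceq\bI$. By \eqref{eq:tropp} and Markov's inequality, the event $\mathcal E=\{\sum_\gamma\bY_\gamma\preceq\ell\,\bI\}$ fails with probability at most $ne^{-\ell}$. On $\mathcal E$, \eqref{eq:dom} gives
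\begin{equation}\label{eq:half}
m\bU\bH'\bU\preceq\bar\bV+\bI/4\preceq\bI/2 .
\end{equation}
Since also $\|\bH'\|\le1/2$, the matrix $\bI+\bH'$ is feasible on $\mathcal E$.

\emph{Step 3: a lower bound on the gain.} Let $h(x)=\log x$ for $x\ge1/2$, and continue $h$ along its tangent line for $x<1/2$. Then $h$ is increasing, $h(x)\le x-1$, and $h(x)+2x^2$ is convex. Define, for every outcome,
\[
W=m\log\det(\bI+\bH')+\tr h\Big(\bI-\sum_\gamma\xi_\gamma\bV_\gamma\Big).
\]
By \eqref{eq:dom}, \eqref{eq:half} and the monotonicity of $\tr h$, we have $\Gamma_J\ge f(\bH')\ge W$ on $\mathcal E$. For every outcome, $\Gamma_J\ge0$ and
\[
W\le m\tr\bH'-\sum_\gamma\xi_\gamma\tr\bV_\gamma\le5m\beta n\le n .
\]
Hence $\E\,\Gamma_J\ge\E W-n^2e^{-\ell}$.

\emph{Step 4: the expectation of $W$.} By \eqref{eq:scalar},
\[
\E\,m\log\det(\bI+\bH')\ge\alpha\beta m\Big\{\tr\bH-\Big(\frac18+2\beta\Big)\|\bH\|_F^2\Big\}.
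\]
The map $\bA\mapsto\tr h(\bA)+2\|\bA\|_F^2$ is convex on symmetric matrices. Jensen's inequality and the independence of the $\xi_\gamma$ give
\begin{align*}
\E\tr h\Big(\bI-\sum_\gamma\xi_\gamma\bV_\gamma\Big)
&\ge\log\det(\bI-\bar\bV)-2\alpha\sum_\gamma\|\bV_\gamma\|_F^2\\
&\ge\alpha\beta\log\det(\bI-m\bU\bH\bU)-32\alpha m^2\beta^2\|\bH\|_F^2,
\end{align*}
where the second line uses the concavity of $\log\det$. Since $\ell\ge3$, we have $\frac18+2\beta+32m\beta\le\frac14$. Adding the two bounds and using \eqref{eq:dir} gives $\E W\ge\alpha\beta\tau\,\Gamma(\bS)=\alpha\mu\,\Gamma(\bS)$.
\end{proof}

\subsection{The recursion}

A recursive call has at most $2n_J\le n/2$ variables, so the algorithm terminates. Feasibility is preserved throughout, by convexity, Lemmas~\ref{lem:basic} and~\ref{lem:shrink}, and \eqref{eq:lift}.

Set $n_\emptyset=0$. For each $\gamma\in J$, the other groups of $J$ hold at least $n_J$ variables. Hence $n_J^2\le\sum_{\gamma\ne\gamma'}\xi_\gamma\xi_{\gamma'}p_\gamma p_{\gamma'}$, where the sum is over ordered pairs. It follows that
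\begin{equation}\label{eq:size}
\E\,n_J^2\le\alpha^2n^2,\qquad\Pr(n_J>n/4)\le16\alpha^2 .
\end{equation}

\emph{Accuracy.} Put $\eta=\epsilon/p^2$. We show by induction on $n$ that the expected excess loss of the output is at most $\eta n^2$. With at most one group, $\bS=\bSigma$ is optimal.

Otherwise, let $\Gamma$, $\Gamma'$ and $\Gamma''$ be the excess losses at the start of a round, after line 3, and at the end of the round. Convexity and Lemmas~\ref{lem:basic}(c) and~\ref{lem:shrink} give $\Gamma'\le\Gamma+(m+1)2^{-\ell}n^2$. After line 3 we have $\bS\succeq2^{-\ell-1}\Sinit\succeq4^{-\ell}\SME$, because $2^\ell\ge2p$. So Lemma~\ref{lem:sample} applies.

When the recursive call is made, $\Gamma''$ equals $\Gamma'-\Gamma_J$ plus the excess loss of that call, since the lift preserves excess loss. When the call is skipped, the forgone gain is zero if $J=\emptyset$ and at most $\Gamma'$ otherwise. Conditionally on the state after line 3, \eqref{eq:size} and the induction hypothesis give
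\[
\E\,\Gamma''\le(1-\alpha\mu+16\alpha^2)\Gamma'+2^{-\ell}n^2+4\alpha^2\eta n^2 .
\]
By \eqref{eq:params} and the choice of $\ell$, we have $16\alpha^2\le\alpha\mu/2$ and $(m+2)2^{-\ell}\le\alpha\mu\eta/8$. So, unconditionally,
\[
\E\,\Gamma''\le\Big(1-\frac{\alpha\mu}2\Big)\E\,\Gamma+\frac{\alpha\mu}4\,\eta n^2 .
\]
After $k=2\ell/(\alpha\mu)$ rounds, the expected excess loss is at most $e^{-\ell}mn^2+\eta n^2/2\le\eta n^2$. For $n=p$ this equals $\epsilon$.

\emph{Cost.} Outside its recursive calls, a call with $n$ variables costs at most $C\ell kn^\omega$ for a constant $C$. We show by induction that its total expected cost is at most $2C\ell kn^\omega$. A recursive call has at most $\min\{2n_J,n\}$ variables. By \eqref{eq:size}, the recursive calls together have expected cost at most
\[
k\cdot2C\ell k\cdot n^{\omega-2}\,\E(2n_J)^2\le(4\alpha^2k)\cdot2C\ell kn^\omega .
\]
Since $4\alpha^2k=1/4$, the induction closes. Finally, $\ell k=O(m^2\ell^7)$. \qed

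\section{Proof of Theorem \ref{thm:lower}}\label{pr:lower}

Let $\bB_0=\left(\begin{smallmatrix}\bB_1&0\\\bB_2^t&0\end{smallmatrix}\right)$, a square matrix of order $p/2$. Then $\|\bB_0\|\le p/2$, and the upper right block of $\bB_0\bB_0^t$ is $\bB_1\bB_2$. Use the two-group matrix of Section~\ref{sec:sharp} with $\bB=\lambda\bB_0$ and $\lambda=1/(mp^2)$.

The matrix $\bT$ in \eqref{eq:two} is positive semidefinite, so $\|\bT\|\le(m+1)\lambda^2p^2/4$. Using \eqref{eq:two} again,
\[
\Big\|\frac{\bT}{(m+1)\lambda^2}-\bB_0\bB_0^t\Big\|=\frac{m\|\bT\|^2}{(m+1)\lambda^2}\le\frac{m(m+1)\lambda^2p^4}{16}\le\frac18 .
\]
If $\Gamma(\bS)\le\lambda^4/16$, then Lemma~\ref{lem:basic}(b) and $\SME\preceq\bI$ give $\|\bS-\SME\|\le\lambda^2/2$. Every entry of $(\bI-\bS_1)/\{(m+1)\lambda^2\}$ is therefore within $\frac18+\frac14<\frac12$ of the corresponding entry of the integer matrix $\bB_0\bB_0^t$. Rounding the upper right block gives $\bB_1\bB_2$. \qed

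\end{document}
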